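\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\vi{\mathbf{i}}
\newcommand\flr[1]{\left\lfloor #1\right\rfloor}
\newcommand\qbinom[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\newcommand\br[1]{\langle #1\rangle}

\title{Lecture hall graphs and spectral projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, uniform proof of the theorem of Corteel, Jonnadula,
  Keating, and Kim that the mixed moments and coefficients of the
  polynomials in the Askey scheme and the $q$-Askey scheme are
  generating functions for paths on the lecture hall graph. The
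  vertices of one row of the graph are labeled by partial products of
  a spectral projection, and the weights are read off from the
  difference of two consecutive products. We obtain explicit weights
  for all $44$ families, including the original models of finite and
  infinite height for the Askey--Wilson polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Lattice paths have been a basic tool in the study of orthogonal
polynomials since the work of Flajolet \cite{Flajolet} and Viennot
\cite{Viennot}. For monic orthogonal polynomials $\{p_n(x)\}_{n\ge0}$,
two arrays are of particular interest, the \emph{mixed moments}
$\sigma_{n,k}$ and the \emph{coefficients} $\nu_{n,k}$:
\[
  x^n=\sum_{k=0}^n\sigma_{n,k}\,p_k(x),\qquad
  p_n(x)=\sum_{k=0}^n\nu_{n,k}\,x^k .
\]
Viennot's models for them live on two different graphs, neither of
them planar. For the little $q$-Jacobi polynomials, Corteel and Kim
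\cite{LHT} realized both arrays on one planar graph, the lecture hall
graph. A weight system $w$ on this graph has two path generating
functions $h^w_{n,k}$ and $e^w_{n,k}$, recalled in
Section~\ref{sec:prelim}. We call $w$ a \emph{model} for $\{p_n(x)\}$ if
\[
  \sigma_{n,k}=h^w_{n,k},\qquad \nu_{n,k}=(-1)^{n-k}e^w_{n,k}
  \qquad(n\ge k\ge0).
\]

The main theorem of Corteel, Jonnadula, Keating, and Kim
\cite[Theorem~1.1]{CJKK} asserts that each family in the Askey scheme
and the $q$-Askey scheme has a model. A generic unitriangular matrix
can always be realized with ratios of minors as weights
\cite[Proposition~3.1]{CJKK}, so the substance of the theorem lies in
the explicit weights. We prove it in the following form.

\begin{thm}\label{thm:main}
  Consider the $15$ families of the Askey scheme and the $29$ families
  of the $q$-Askey scheme, as listed in \cite[Chapters~9 and~14]{KLS}.
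  \begin{enumerate}
  \item Each family has a model with explicit weights and height at
    most $2$, except that we use height $3$ for the continuous
    $q$-Hermite polynomials.
  \item Each family in the $q$-Askey scheme has an explicit model,
    possibly of infinite height, in which all weights above the bottom
    row are monomials.
  \end{enumerate}
\end{thm}

Here a monomial is a numerical constant times a product of powers of
$q$ and of the parameters, which may be quantities such as $q^\alpha$
or $e^{\vi\phi}$, where $\vi=\sqrt{-1}$. The weights are listed in
Section~\ref{sec:schemes}. For the families treated in \cite{CJKK} we
recover the weights found there. In particular,
Theorem~\ref{thm:AW} below is the Askey--Wilson model
\cite[Theorem~4.24]{CJKK}.

The proof in \cite{CJKK} climbs through the Stieltjes--Wigert,
$q$-Bessel, little $q$-Jacobi, and big $q$-Jacobi polynomials to the
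Askey--Wilson polynomials. It computes mixed moments by the
$q$-Chu--Vandermonde sum, checks candidate weights by recurrences, and
expands rows using two forms of the $q$-binomial theorem. The families
not met on the way are left to a later paper.

Our proof rests on one observation. If an operator $L$ is triangular
on a monic basis $\{f_n\}$ with distinct eigenvalues $\lambda_n$, then
its monic eigenpolynomials are
\begin{equation}\label{eq:projection}
  p_n=\prod_{l=0}^{n-1}\frac{L-\lambda_l}{\lambda_n-\lambda_l}\,f_n .
\end{equation}
This product has $n$ factors, and one row of the lecture hall graph
has $n$ vertical edges on the line $x=n$. We apply one factor along
each edge. When $L$ is bidiagonal, two consecutive partial products
differ by a multiple of the partial product on their left, and this
multiple is the required weight. Thus the weights are derived rather
than guessed, and no formula for the mixed moments is needed. The
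argument covers $42$ families at once, with no limit $q\to1$. The
models of infinite height follow from one more three-term identity.
The Hermite and continuous $q$-Hermite polynomials need a few lines
each. From the literature we use only the defining series of the
families and a few classical generating functions.

Several ingredients are not new. The description of the two schemes by
an operator that is bidiagonal on a Newton basis is due to Vinet and
Zhedanov \cite{VZ} and Verde-Star \cite{VS}. Koornwinder \cite{K1,K3}
worked it out family by family, with the two Hermite families as the
only exceptions, and our tables are such data in a different
normalization. Formula \eqref{eq:projection} is standard in the theory
of Macdonald and Koornwinder polynomials; see for example \cite{vD}.
Up to diagonal factors, the coefficients in \eqref{eq:p} below form
the collocation matrix of a Newton basis, whose bidiagonal
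factorization is known \cite{KMRR}, and
Proposition~\ref{prop:spectral} may be viewed as a form of that
factorization. From \cite{LHT,CJKK} we take the duality between $h^w$
and $e^w$, the stacking of rows, the bottom row for a Newton basis, and
the passage through the continuous big $q$-Hermite polynomials. We
reprove all that we use from these two papers. Related path models on
other graphs appear in \cite{JK,CKK}.

Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:weights} constructs the weight systems, and
Section~\ref{sec:schemes} applies them to prove
Theorem~\ref{thm:main}. In Section~\ref{sec:AW}, which is not needed
for that theorem, we write out the Askey--Wilson case and deduce the
second Askey--Wilson model of \cite{CJKK} and the symmetry in
$a,b,c,d$.

\section{Preliminaries}\label{sec:prelim}

We use the notation of \cite{KLS} for $(a)_n$, $(a;q)_n$, and
$q$-binomial coefficients. For a sequence $\xi=(\xi_0,\xi_1,\dots)$ we
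write $(y|\xi)^n=(y-\xi_0)\cdots(y-\xi_{n-1})$. The number $q$ is
neither zero nor a root of unity. The other parameters are taken to be
generic. Our identities of finite height are identities of rational
functions, so they persist whenever the weights are defined. For a
finite family $p_0,\dots,p_N$, all statements refer to $n\le N$.

\subsection{Lecture hall graphs}

The \emph{lecture hall graph} has the vertices
$v^t_{i,j}=(i,t+j/(i+1))$, where $t\ge0$ and $0\le j\le i$. Vertical
edges join consecutive vertices on each line $x=i$, and an \emph{east
step} leads from $v^t_{i,j}$ to $v^t_{i+1,j}$. A \emph{weight system}
$w$ gives this step a weight $w(t;i,j)$, and the weight of a path is
the product over its east steps. The array $w_t(i,j)=w(t;i,j)$ is the
$t$th \emph{row} of $w$. The \emph{height} of $w$ is the least
$\ell\le\infty$ such that $w_t=0$ for all $t\ge\ell$.

Let $h^w_{n,k}$ be the total weight of the paths from $(k,\infty)$ to
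$(n,0)$ with south and east steps. Let $e^w_{n,k}$ be the total weight
of the paths from $(k,0)$ to $(n,\infty)$ with north and east steps in
which no two east steps are consecutive. Such a path is determined by
the labels $\tau_i=(t_i,j_i)$, $k\le i<n$, of the vertices
$v^{t_i}_{i,j_i}$ where its east steps begin. With labels ordered
lexicographically, we have
\begin{equation}\label{eq:he}
  h^w_{n,k}=\sum_{\tau_k\ge\cdots\ge\tau_{n-1}}\ \prod_{i=k}^{n-1}w(t_i;i,j_i),
  \qquad
  e^w_{n,k}=\sum_{\tau_k<\cdots<\tau_{n-1}}\ \prod_{i=k}^{n-1}w(t_i;i,j_i),
\end{equation}
where always $0\le j_i\le i$.

For a single row $\rho(i,j)$, we denote by $[\rho]$ or $[\rho(i,j)]$
the lower unitriangular matrix with entries
\[
  [\rho]_{n,k}=\sum_{k\ge j_k\ge\cdots\ge j_{n-1}\ge0}\ \prod_{i=k}^{n-1}\rho(i,j_i).
\]
Inside the brackets, $i$ and $j$ always denote the two arguments of the
row. For instance, counting partitions in a rectangle gives
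\begin{equation}\label{eq:qbin}
  [C_iq^j]_{n,k}=\qbinom nk C_kC_{k+1}\cdots C_{n-1}.
\end{equation}
Grouping the steps in \eqref{eq:he} by the value of $t_i$, we get
\begin{equation}\label{eq:stack}
  (h^w_{n,k})_{n,k\ge0}=[w_0][w_1][w_2]\cdots .
\end{equation}

\begin{lem}\label{lem:dual}
  The matrices $(h^w_{n,k})$ and $((-1)^{n-k}e^w_{n,k})$ are inverse to
  each other. In particular, $[\rho(i,j)]^{-1}=[-\rho(i,i-j)]$.
\end{lem}

\begin{proof}
  Fix $n>k$. For $k\le m<n$, let $A_m$ be the total weight of the
  sequences $\tau_k<\cdots<\tau_m\ge\cdots\ge\tau_{n-1}$, and put
  $A_{k-1}=A_n=0$. Comparing $\tau_{m-1}$ with $\tau_m$ shows that
  $h^w_{n,m}e^w_{m,k}=A_{m-1}+A_m$ for $k\le m\le n$. Hence
  $\sum_m(-1)^{m-k}h^w_{n,m}e^w_{m,k}=0$. For the second statement,
  note that $j_i\mapsto i-j_i$ exchanges strictly increasing and weakly
  decreasing sequences.
\end{proof}

\subsection{Mixed moments}

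By a \emph{basis} we mean a column vector $f=(f_n)_{n\ge0}$ of monic
polynomials with $\deg f_n=n$, and we put $X=(x^n)_{n\ge0}$. The
matrices $(\sigma_{n,k})$ and $(\nu_{n,k})$ of a basis $p$ are inverse
to each other. By \eqref{eq:stack} and Lemma~\ref{lem:dual}, a weight
system $w$ is therefore a model for $p$ if and only if
\begin{equation}\label{eq:goal}
  X=[w_0][w_1][w_2]\cdots\,p .
\end{equation}

\section{Weight systems from bidiagonal operators}\label{sec:weights}

\subsection{Weight systems of finite height}

A row can be recognized by a local rule.

\begin{lem}\label{lem:local}
  Suppose that polynomials $P_{n,j}$, $0\le j\le n$, satisfy
  \[
    P_{i+1,j}-P_{i+1,j+1}=\rho(i,j)P_{i,j}\qquad(0\le j\le i).
  \]
  Then $P_{n,0}=\sum_{k=0}^n[\rho]_{n,k}P_{k,k}$.
\end{lem}

\begin{proof}
  Starting from $P_{n,0}$, replace $P_{i+1,j}$ by
  $P_{i+1,j+1}+\rho(i,j)P_{i,j}$ until only diagonal terms remain. A
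  term ending in $P_{k,k}$ is specified by the indices
  $0\le j_{n-1}\le\cdots\le j_k\le k$ at which the second summand was
  chosen, and each such sequence occurs once.
\end{proof}

For example, take $P_{n,j}=x^{n-j}(x|\xi)^j$. Then
$P_{i+1,j}-P_{i+1,j+1}=\xi_jP_{i,j}$, so
\begin{equation}\label{eq:newton}
  X=[\xi_j]\,\bigl((x|\xi)^n\bigr)_{n\ge0}.
\end{equation}
The next example is the heart of the paper.

\begin{prop}\label{prop:spectral}
  Let $f$ be a basis, let $\lambda_0,\lambda_1,\dots$ be distinct, and
  let $g_0,g_1,\dots$ be arbitrary. Define a linear operator $L$ by
  $Lf_n=\lambda_nf_n-g_{n-1}f_{n-1}$, where the last term is absent for
  $n=0$. Then
  \begin{equation}\label{eq:p}
    p_n=\sum_{k=0}^n\Biggl(\,\prod_{i=k}^{n-1}\frac{g_i}{\lambda_i-\lambda_n}\Biggr)f_k
  \end{equation}
  is the only monic polynomial of degree $n$ with $Lp_n=\lambda_np_n$,
  and
  \begin{equation}\label{eq:rho}
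    f=[\rho]\,p,\qquad\text{where}\quad
    \rho(i,j)=g_i\,\frac{(\lambda_i|\lambda)^j}{(\lambda_{i+1}|\lambda)^{j+1}} .
  \end{equation}
\end{prop}

\begin{proof}
  For $\sum_{k\le n}c_kf_k$, the eigenvalue equation reads
  $(\lambda_k-\lambda_n)c_k=g_kc_{k+1}$ for $k<n$. This gives the first
  claim. Now put
  \[
    P_{n,j}=\frac{(L|\lambda)^j}{(\lambda_n|\lambda)^j}\,f_n .
  \]
  Then $P_{n,0}=f_n$. Also $P_{n,n}=p_n$, because $(L|\lambda)^n$
  annihilates $p_0,\dots,p_{n-1}$ and hence $f_n-p_n$. Finally,
  \[
    P_{i+1,j}-P_{i+1,j+1}
    =\frac{(L|\lambda)^j}{(\lambda_{i+1}|\lambda)^{j+1}}\,(\lambda_{i+1}-L)f_{i+1}
    =\frac{(L|\lambda)^j}{(\lambda_{i+1}|\lambda)^{j+1}}\,g_if_i
    =\rho(i,j)P_{i,j},
  \]
  and Lemma~\ref{lem:local} applies.
\end{proof}

We say that a basis $p$ is of \emph{type} I, II, III, or IV if each
$p_n$ is a constant multiple of
\begin{equation}\label{eq:series}
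  \sum_{k=0}^n\gamma_{n,k}\prod_{i=0}^{k-1}\frac{x-\xi_i}{C_i},
\end{equation}
where the sequences $\xi$ and $C$ do not depend on $n$, and
$\gamma_{n,k}$ is given in the corresponding line of the following
array.
\begin{equation}\label{eq:types}
  \renewcommand\arraystretch{2.3}
  \begin{array}{c|c|c|c|c}
    \text{type}&\gamma_{n,k}&\lambda_n&g_i/C_i&\rho(i,j)\\ \hline
    \text{I}&\dfrac{(-n)_k}{k!}&n&i+1&C_i\\
    \text{II}&\dfrac{(-n)_k(n+s-1)_k}{k!}&n(n+s-1)&i+1&
      C_i\,\dfrac{(s+i-1)_j}{(s+i)_{j+1}}\\
    \text{III}&\dfrac{(q^{-n},zq^{n-1};q)_k}{(q;q)_k}\,q^k&q^{-n}+zq^{n-1}&q^{-i-1}-1&
      C_iq^j\,\dfrac{(zq^{i-1};q)_j}{(zq^i;q)_{j+1}}\\
    \text{IV}&\dfrac{(q^{-n};q)_k}{(q;q)_k}\,q^{nk}&q^n&q^{i+1}-1&C_iq^{-j}
  \end{array}
\end{equation}

\begin{cor}\label{cor:two-rows}
  A basis $p$ of type {\rm I}, {\rm II}, {\rm III}, or {\rm IV}
  satisfies $X=[\xi_j][\rho]\,p$, with $\rho$ as in \eqref{eq:types}.
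\end{cor}

\begin{proof}
  Type IV is type III with $z=0$ and $q$ replaced by $q^{-1}$. In the
  first three types, $\lambda_n-\lambda_l$ factors as
  \[
    n-l,\qquad (n-l)(n+l+s-1),\qquad q^{-n}(1-q^{n-l})(1-zq^{n+l-1}),
  \]
  respectively. It follows that
  $\gamma_{n,k}=\prod_{i<k}(\lambda_i-\lambda_n)C_i/g_i$. Dividing
  \eqref{eq:series} by its leading coefficient thus gives \eqref{eq:p}
  with $f_k=(x|\xi)^k$. The same factorizations turn the row in
  \eqref{eq:rho} into the last column of \eqref{eq:types}: the factors
  $n-l$ or $1-q^{n-l}$ all cancel, except for one factor $i+1$ or
  $1-q^{i+1}$ in the denominator. Now combine \eqref{eq:newton} and
  \eqref{eq:rho}.
\end{proof}

\subsection{Weight systems of infinite height}

Let $R_z(C_i)$ be the matrix $[\rho]$ of type III, so that
$R_0(C_i)=[C_iq^j]$.

\begin{lem}\label{lem:split}
  For any $u$ and any sequence $C$, we have
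  \[
    R_z\bigl((1-uq^i)C_i\bigr)=R_0(C_i)\,R_z\bigl((zq^{2i}-uq^i)C_i\bigr).
  \]
\end{lem}

\begin{proof}
  Let $\lambda_n=q^{-n}+zq^{n-1}$ and
  \[
    g_i=(q^{-i-1}-1)(zq^{2i}-uq^i)C_i,\qquad g'_i=(q^{-i-1}-1)(1-uq^i)C_i .
  \]
  Take any basis $f$, define $L$ and $p$ from $(f,g)$ as in
  Proposition~\ref{prop:spectral}, and put $f'=R_0(C_i)f$. It is enough
  to show that $(\lambda_n-L)f'_n=g'_{n-1}f'_{n-1}$. For then $(f',g')$
  defines the same $L$ and hence the same $p$, and by \eqref{eq:rho}
  both sides of the asserted identity send $p$ to $f'$.

  By \eqref{eq:qbin}, comparing the coefficients of $f_k$ for $k<n$ and
  dropping the common factor $C_k\cdots C_{n-1}$ leaves us to check
  \begin{multline*}
    (q^{-n}-zq^{k-1})\,(1-q^{n-k})\qbinom nk
    +(zq^{k-1}-uq^{-1})\,(1-q^{k+1})\qbinom n{k+1}\\
    =(q^{-n}-uq^{-1})\,(1-q^n)\qbinom{n-1}k .
  \end{multline*}
  This holds because
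  $(1-q^{n-k})\qbinom nk=(1-q^{k+1})\qbinom n{k+1}=(1-q^n)\qbinom{n-1}k$.
\end{proof}

Entry by entry, Lemma~\ref{lem:split} is a form of the
$q$-Chu--Vandermonde sum. Its cases $u=0$ and $z=0$ correspond to
\cite[Lemmas~4.7 and~4.10]{CJKK}.

\begin{prop}\label{prop:infinite}
  Let $C_i=D_i(1-u_1q^i)\cdots(1-u_rq^i)$. Write each $t\ge0$ as
  $t=2^rm+\sum_{l=1}^r\epsilon_l2^{l-1}$ with $\epsilon_l\in\{0,1\}$,
  and define
  \begin{equation}\label{eq:wtilde}
    \widetilde w(t;i,j)=D_i\,q^j\,(zq^{2i})^m\prod_{l=1}^r(-u_lq^i)^{\epsilon_l}.
  \end{equation}
  Then $R_z(C_i)=[\widetilde w_0][\widetilde w_1][\widetilde w_2]\cdots$.
  This holds for formal power series in $z$, and also with absolutely
  convergent path sums if $|z|<1$ and $0<|q|<1$.
\end{prop}

\begin{proof}
  Applying Lemma~\ref{lem:split} with $u=0$ repeatedly, we get
  \begin{equation}\label{eq:iterate}
    R_z(C_i)=R_0(C_i)\,R_0(zq^{2i}C_i)\cdots R_0\bigl((zq^{2i})^{M-1}C_i\bigr)\,
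    R_z\bigl((zq^{2i})^MC_i\bigr).
  \end{equation}
  The $(n,k)$ entry of the last factor is
  $\prod_{i=k}^{n-1}(zq^{2i})^M$ times that of $R_z(C_i)$. So this
  factor tends to the identity matrix as $M\to\infty$. The case $z=0$
  of the lemma says that
  \begin{equation}\label{eq:double}
    R_0\bigl((1-uq^i)B_i\bigr)=R_0(B_i)\,R_0(-uq^iB_i)
  \end{equation}
  for any sequence $B$. Using this with $u=u_r,u_{r-1},\dots,u_1$ in
  turn splits $R_0((zq^{2i})^mC_i)$ into the $2^r$ rows
  $\widetilde w_t$ with $\flr{t/2^r}=m$, in increasing order of $t$.
  Absolute convergence holds because
  $\sum_{t,j}|\widetilde w(t;i,j)|<\infty$ for each $i$.
\end{proof}

\section{The Askey scheme and the $q$-Askey scheme}\label{sec:schemes}

\subsection{The families of types I--IV}

Apart from the two Hermite families, each family in
\cite[Chapters~9 and~14]{KLS} is defined by a series of the form
\eqref{eq:series}. Tables~\ref{tab:askey} and~\ref{tab:qaskey} record
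the data, with the section numbers and parameters of \cite{KLS}. The
letter $x$ always stands for the variable in which the family is
polynomial, and we abbreviate
\[
  \br{u_1,\dots,u_r}=(1-u_1q^i)\cdots(1-u_rq^i).
\]

To read off a line of the tables, remove $\gamma_{n,k}$ from the $k$th
term of the defining series and write the rest as a product over $i<k$.
The $i$th factor is linear in $x$ and equals $(x-\xi_i)/C_i$. Where $x$
is not the argument of the series itself, linearity follows from
\begin{align*}
  (a+i+\vi y)(a+i-\vi y)&=x+(a+i)^2, & x&=y^2,\\
  (i-y)(i+y+c)&=-\bigl(x-i(i+c)\bigr), & x&=y(y+c),\\
  (1-q^{i-y})(1-cq^{i+y})&=-q^i(x-q^{-i}-cq^i), & x&=q^{-y}+cq^y,\\
  (1-aq^ie^{\vi\theta})(1-aq^ie^{-\vi\theta})
  &=-2aq^i\bigl(x-\tfrac12(aq^i+a^{-1}q^{-i})\bigr), & x&=\cos\theta .
\end{align*}
For example, the last identity shows that the Askey--Wilson series
\[
  \sum_{k=0}^n
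  \frac{(q^{-n},abcdq^{n-1},ae^{\vi\theta},ae^{-\vi\theta};q)_k}{(q,ab,ac,ad;q)_k}\,q^k
\]
is of type III with
\begin{equation}\label{eq:AWdata}
  z=abcd,\qquad \xi_i=\frac{aq^i+a^{-1}q^{-i}}2,\qquad
  C_i=-\frac{\br{ab,ac,ad}}{2aq^i}.
\end{equation}

\begin{table}[ht]
  \centering\small
  \renewcommand\arraystretch{1.25}
  \begin{tabular}{llclll}
    \S & family & type & $s$ & $\xi_i$ & $C_i$\\ \hline
    9.1 & Wilson & II & $a+b+c+d$ & $-(a+i)^2$ & $(a+b+i)(a+c+i)(a+d+i)$\\
    9.2 & Racah & II & $\alpha+\beta+2$ & $i(i+\gamma+\delta+1)$ &
      $-(\alpha+i+1)(\beta+\delta+i+1)(\gamma+i+1)$\\
    9.3 & cont.\ dual Hahn & I & & $-(a+i)^2$ & $(a+b+i)(a+c+i)$\\
    9.4 & cont.\ Hahn & II & $a+b+c+d$ & $\vi(a+i)$ & $-\vi(a+c+i)(a+d+i)$\\
    9.5 & Hahn & II & $\alpha+\beta+2$ & $i$ & $(\alpha+i+1)(N-i)$\\
    9.6 & dual Hahn & I & & $i(i+\gamma+\delta+1)$ & $(\gamma+i+1)(N-i)$\\
    9.7 & Meixner--Pollaczek & I & & $\vi(\lambda+i)$ &
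      $-\vi(2\lambda+i)/(1-e^{-2\vi\phi})$\\
    9.8 & Jacobi & II & $\alpha+\beta+2$ & $1$ & $-2(\alpha+i+1)$\\
    9.9 & pseudo Jacobi & II & $-2N$ & $-\vi$ & $2\vi(i-N+\vi\nu)$\\
    9.10 & Meixner & I & & $i$ & $c(\beta+i)/(1-c)$\\
    9.11 & Krawtchouk & I & & $i$ & $p(N-i)$\\
    9.12 & Laguerre & I & & $0$ & $\alpha+i+1$\\
    9.13 & Bessel & II & $a+2$ & $0$ & $-2$\\
    9.14 & Charlier & I & & $i$ & $a$\\ \hline
  \end{tabular}
  \medskip
  \caption{The Askey scheme without the Hermite polynomials.}
  \label{tab:askey}
\end{table}

\begin{table}[ht]
  \centering\small
  \renewcommand\arraystretch{1.25}
  \begin{tabular}{llclll}
    \S & family & type & $z$ & $\xi_i$ & $C_i$\\ \hline
    14.1 & Askey--Wilson & III & $abcd$ & $(aq^i+a^{-1}q^{-i})/2$ &
      $-(2a)^{-1}q^{-i}\br{ab,ac,ad}$\\
    14.2 & $q$-Racah & III & $\alpha\beta q^2$ & $q^{-i}+\gamma\delta q^{i+1}$ &
      $-q^{-i}\br{\alpha q,\beta\delta q,\gamma q}$\\
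    14.5 & big $q$-Jacobi & III & $abq^2$ & $q^{-i}$ & $-q^{-i}\br{aq,cq}$\\
    14.6 & $q$-Hahn & III & $\alpha\beta q^2$ & $q^{-i}$ & $-q^{-i}\br{\alpha q,q^{-N}}$\\
    14.7 & dual $q$-Hahn & III & $0$ & $q^{-i}+\gamma\delta q^{i+1}$ &
      $-q^{-i}\br{\gamma q,q^{-N}}$\\
    14.11 & big $q$-Laguerre & III & $0$ & $q^{-i}$ & $-q^{-i}\br{aq,bq}$\\
    14.12 & little $q$-Jacobi & III & $abq^2$ & $0$ & $\br{aq}$\\
    14.13 & $q$-Meixner & IV & & $q^{-i}$ & $cq^{-i-1}\br{bq}$\\
    14.14 & quantum $q$-Krawtchouk & IV & & $q^{-i}$ & $-p^{-1}q^{-i-1}\br{q^{-N}}$\\
    14.15 & $q$-Krawtchouk & III & $-pq$ & $q^{-i}$ & $-q^{-i}\br{q^{-N}}$\\
    14.16 & affine $q$-Krawtchouk & III & $0$ & $q^{-i}$ & $-q^{-i}\br{pq,q^{-N}}$\\
    14.17 & dual $q$-Krawtchouk & III & $0$ & $q^{-i}+cq^{i-N}$ & $-q^{-i}\br{q^{-N}}$\\
    14.20 & little $q$-Laguerre & III & $0$ & $0$ & $\br{aq}$\\
    14.21 & $q$-Laguerre & IV & & $0$ & $q^{-i-\alpha-1}\br{q^{\alpha+1}}$\\
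    14.22 & $q$-Bessel & III & $-aq$ & $0$ & $1$\\
    14.23 & $q$-Charlier & IV & & $q^{-i}$ & $aq^{-i-1}$\\
    14.24 & Al-Salam--Carlitz I & III & $0$ & $q^i$ & $a$\\
    14.25 & Al-Salam--Carlitz II & IV & & $q^{-i}$ & $a$\\
    14.27 & Stieltjes--Wigert & IV & & $0$ & $q^{-i-1}$\\
    14.28 & discrete $q$-Hermite I & III & $0$ & $q^i$ & $-1$\\
    14.29 & discrete $q$-Hermite II & IV & & $-\vi q^{-i}$ & $\vi$\\ \hline
    & & \multicolumn{4}{l}{the data of 14.1, with $(a,b,c,d)$ replaced by}\\ \hline
    14.3 & cont.\ dual $q$-Hahn & \multicolumn{4}{l}{$(a,b,c,0)$}\\
    14.4 & cont.\ $q$-Hahn & \multicolumn{4}{l}{$(ae^{\vi\phi},be^{\vi\phi},ce^{-\vi\phi},de^{-\vi\phi})$}\\
    14.8 & Al-Salam--Chihara & \multicolumn{4}{l}{$(a,b,0,0)$}\\
    14.9 & $q$-Meixner--Pollaczek & \multicolumn{4}{l}{$(ae^{\vi\phi},ae^{-\vi\phi},0,0)$}\\
    14.10 & cont.\ $q$-Jacobi &
      \multicolumn{4}{l}{$(q^{\alpha/2+1/4},q^{\alpha/2+3/4},-q^{\beta/2+1/4},-q^{\beta/2+3/4})$}\\
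    14.18 & cont.\ big $q$-Hermite & \multicolumn{4}{l}{$(a,0,0,0)$}\\
    14.19 & cont.\ $q$-Laguerre & \multicolumn{4}{l}{$(q^{\alpha/2+1/4},q^{\alpha/2+3/4},0,0)$}\\ \hline
  \end{tabular}
  \medskip
  \caption{The $q$-Askey scheme without the continuous $q$-Hermite polynomials.}
  \label{tab:qaskey}
\end{table}

\subsection{Continuous $q$-Hermite polynomials}

Let $H^{(a)}$ be the basis of monic continuous big $q$-Hermite
polynomials. The monic continuous $q$-Hermite polynomials form the
basis $H^{(0)}$.

\begin{prop}\label{prop:qHermite}
  For any $a\ne0$ we have $H^{(0)}=[aq^j/2]\,H^{(a)}$ and
  \[
    X=\Bigl[\frac{aq^j+a^{-1}q^{-j}}2\Bigr]
      \Bigl[-\frac{q^{j-i}}{2a}\Bigr]\Bigl[-\frac{aq^{i-j}}2\Bigr]\,H^{(0)}.
  \]
\end{prop}

\begin{proof}
  By \cite[Sections~14.18 and~14.26]{KLS}, for all $a$,
  \[
    \sum_{n\ge0}H^{(a)}_n\,\frac{(2y)^n}{(q;q)_n}
    =\frac{(ay;q)_\infty}{(ye^{\vi\theta},ye^{-\vi\theta};q)_\infty}.
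  \]
  Multiplying by Euler's series $1/(ay;q)_\infty=\sum_m(ay)^m/(q;q)_m$
  gives $H^{(0)}_n=\sum_k\qbinom nk(a/2)^{n-k}H^{(a)}_k$. This is the
  first claim, by \eqref{eq:qbin}. Lemma~\ref{lem:dual} then gives
  $H^{(a)}=[-aq^{i-j}/2]\,H^{(0)}$. The other two rows are the model of
  Corollary~\ref{cor:two-rows} for $H^{(a)}$.
\end{proof}

\subsection{Hermite polynomials}

Here we use the two signs $\pm1$ to produce the parity condition on the
mixed moments.

\begin{prop}\label{prop:Hermite}
  Let $C_i=(i+1)/2$ for even $i$ and $C_i=1$ for odd $i$. Put
  \[
    w(0;i,0)=-C_i,\qquad w(1;i,j)=(-1)^jC_i\quad(0\le j\le2\flr{i/2}),
  \]
  and let all other weights be zero. Then $w$ is a model for the monic
  Hermite polynomials.
\end{prop}

\begin{proof}
  The generating function $\sum_np_n(x)y^n/n!=e^{xy-y^2/4}$
  \cite[Section~9.15]{KLS} gives $\sigma_{n,k}=n!/(4^m\,m!\,k!)$ if
  $n=k+2m$, and $\sigma_{n,k}=0$ if $n-k$ is odd.

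  Let $r=\flr{k/2}$. The paths of nonzero weight in $h^w_{n,k}$ are the
  weakly decreasing sequences formed from the labels
  $(1,2r)>\cdots>(1,0)>(0,0)$. Of these labels, $r+1$ carry the sign
  $+$ and $r+1$ carry the sign $-$. So $h^w_{n,k}$ is
  $C_k\cdots C_{n-1}$ times the coefficient of $y^{n-k}$ in
  $(1-y^2)^{-r-1}$. It vanishes if $n-k$ is odd, and equals
  $C_k\cdots C_{n-1}\binom{r+m}m$ if $n=k+2m$. In the latter case, the
  odd numbers among $k+1,\dots,n$ have product $2^mC_k\cdots C_{n-1}$
  and the even ones have product $2^m(r+m)!/r!$. Hence
  $h^w_{n,k}=\sigma_{n,k}$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By \eqref{eq:goal}, Corollary~\ref{cor:two-rows} gives each of the
  $42$ families in Tables~\ref{tab:askey} and~\ref{tab:qaskey} the model
  \[
    w(0;i,j)=\xi_j,\qquad w(1;i,j)=\rho(i,j).
  \]
  Propositions~\ref{prop:qHermite} and~\ref{prop:Hermite} cover the
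  other two families. This proves (1).

  Every $C_i$ in Table~\ref{tab:qaskey} is a monomial $D_i$ times some
  $\br{u_1,\dots,u_r}$. For type III, Proposition~\ref{prop:infinite}
  replaces the row $\rho$ by the rows \eqref{eq:wtilde}, whose weights
  are monomials. For type IV, write $1-uq^i=-uq^i(1-u^{-1}q^{-i})$ and
  do the same with $z=0$ and $q^{-1}$ in place of $q$; only finitely
  many rows are then nonzero. The model in
  Proposition~\ref{prop:qHermite} already has the required form. This
  proves (2).
\end{proof}

\begin{remark}
  In type III, the row in \eqref{eq:types} can be written as
  \[
    \rho(i,j)=\frac{C_iq^j(1-zq^{i-1})}{(1-zq^{i+j-1})(1-zq^{i+j})}.
  \]
  Together with type IV, this gives the weight systems of height $1$ in
  \cite[Propositions~4.3, 4.5, 4.14, 4.18, and~4.22]{CJKK}.
  Formula \eqref{eq:wtilde} gives those of infinite height in
  \cite[Propositions~4.8, 4.15, 4.19, and~4.23]{CJKK}, and
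  \eqref{eq:iterate} gives those of intermediate height in
  \cite[Corollary~4.9]{CJKK}. For the big $q$-Jacobi polynomials, the
  two lowest rows $[q^{-j}]$ and $[-q^{j-i}]$ cancel by
  Lemma~\ref{lem:dual}, which yields \cite[Proposition~4.20]{CJKK}.
  Proposition~\ref{prop:qHermite} with $a=1$ is
  \cite[Proposition~5.6]{CJKK}.
\end{remark}

\section{Askey--Wilson polynomials}\label{sec:AW}

In this section $p$ is the basis of monic Askey--Wilson polynomials.
Substituting \eqref{eq:AWdata} into \eqref{eq:wtilde}, with
$D_i=-1/(2aq^i)$ and $(u_1,u_2,u_3)=(ad,ac,ab)$, we obtain the
following case of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:AW}
  For $m\ge0$ and $0\le t\le7$, let
  $\widetilde w(8m+t;i,j)=\frac12(abcdq^{2i})^mq^j\kappa_t$, where
  \[
    (\kappa_0,\dots,\kappa_7)=
    (-a^{-1}q^{-i},\ d,\ c,\ -acdq^i,\ b,\ -abdq^i,\ -abcq^i,\ a^2bcdq^{2i}).
  \]
  Then $w(0;i,j)=(aq^j+a^{-1}q^{-j})/2$ and
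  $w(t+1;i,j)=\widetilde w(t;i,j)$, $t\ge0$, define a model for $p$.
\end{thm}

The two lowest rows of this model are the model for $H^{(a)}$.
Cancelling them gives
$H^{(a)}=[\widetilde w_1][\widetilde w_2]\cdots p$, and so
Proposition~\ref{prop:qHermite} has the following consequence.

\begin{cor}\label{cor:relative}
  We have $H^{(0)}=[aq^j/2][\widetilde w_1][\widetilde w_2]\cdots p$.
\end{cor}

The data \eqref{eq:AWdata} are symmetric in $b,c,d$, and hence so is
$p$. After exchanging $b$ and $d$, Corollary~\ref{cor:relative} is
\cite[Theorem~5.3]{CJKK}, which is proved there by a second
bootstrapping argument. Placing these rows above those of
Proposition~\ref{prop:qHermite} gives \cite[Theorem~5.7]{CJKK}. The
classical symmetry in all four parameters can also be read from the
rows.

\begin{cor}
  The basis $p$ is symmetric in $a,b,c,d$.
\end{cor}

\begin{proof}
  It remains to exchange $a$ and $b$. Exchange $b$ and $d$ in
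  Corollary~\ref{cor:relative}, and merge $\widetilde w_{2t}$ with
  $\widetilde w_{2t+1}$ for each $t\ge1$ by \eqref{eq:double} with
  $u=ab$. Writing $U_m=\frac12(1-abq^i)(abcdq^{2i})^mq^j$, we get
  \[
    H^{(0)}=[aq^j/2][bq^j/2]
    \Biggl(\,\prod_{m\ge0}[cU_m][dU_m][-acdq^iU_m][-bcdq^iU_m]\Biggr)p,
  \]
  where $m$ increases from left to right. Exchanging $a$ and $b$ only
  transposes adjacent rows of the form $[\alpha B_iq^j]$ and
  $[\beta B_iq^j]$. Such rows commute, since by \eqref{eq:qbin} their
  product has the entries
  \[
    B_k\cdots B_{n-1}\qbinom nk\sum_{l=0}^{n-k}\qbinom{n-k}l\alpha^l\beta^{n-k-l},
  \]
  which are symmetric in $\alpha$ and $\beta$.
\end{proof}

\end{document}
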